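\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\jap}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{The Cost of Observing Heat with Singular Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A potential can hide a solution of the heat equation from an observer, and the observability constant measures how well it can do so. On a smooth bounded domain in $\R^n$, $n\ge2$, and for potentials of norm $M$ in $L^\infty_tL^q_x$, $q>n/2$, we show that the worst constant is $\exp(M^{\gamma+o(1)})$, where $\gamma=\max\{\frac{q}{2q-n},\frac{2q}{3q-n+1}\}$. This improves the bound of Duyckaerts, Zhang and Zuazua, and gives the optimal exponent for every finite $q>n/2$. The proof rests on a version of Wolff's osculation lemma in which Newtonian capacity takes the place of volume.
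\end{abstract}

\section{Introduction}

Suppose that the temperature of a body is recorded only in a small region. Observability is the property that this record controls the final temperature everywhere. By duality, the constant involved is also the cost of driving the temperature to zero by acting in that region.

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded, connected, smooth domain, and let $\omega\subset\Omega$ be open and non-empty. We consider
\begin{equation}\label{eq:heat}
\partial_tu-\Delta u=Vu\ \text{ in }(0,T)\times\Omega,\qquad u|_{\partial\Omega}=0,\qquad u(0)\in L^2(\Omega),
\end{equation}
where $V(t,x)$ is complex valued. Let $\mathcal C_q(T,M)$ be the least constant such that
\begin{equation*}
\norm{u(T)}_{L^2(\Omega)}\le \mathcal C_q(T,M)\norm{u}_{L^2((0,T)\times\omega)}
\end{equation*}
for all solutions and all potentials with $\norm{V}_{L^\infty(0,T;L^q(\Omega))}\le M$. The problem is to find how fast this constant grows with $M$.

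Observability from an arbitrary open set is due to Lebeau and Robbiano \cite{LR}, and to Fursikov and Imanuvilov \cite{FI}, who allowed bounded potentials. Fern\'andez-Cara and Zuazua \cite{FZ} obtained the growth $\exp(CM^{2/3})$ for $q=\infty$. This was later extended to unbounded potentials.

\begin{theorem}[Duyckaerts, Zhang and Zuazua \cite{DZZ}]\label{thm:DZZ}
For $n<q\le\infty$,
\begin{equation*}
\log\mathcal C_q(T,M)\le C\big(1+T^{-1}+M^{(\frac32-\frac nq)^{-1}}\big).
\end{equation*}
\end{theorem}

Their statement has one more term, proportional to $T$, which disappears when one observes only during a short final interval. Using Meshkov's rapidly decaying solutions \cite{Me}, they also showed that the power $2/3$ is optimal for $q=\infty$, for systems in even dimensions.

For finite $q$ the correct power has, to our knowledge, remained unknown. The exponent of Theorem~\ref{thm:DZZ} reappears in the recent vanishing order estimates of Arya, Banerjee and Garofalo \cite{ABG}. Le Balc'h and Thabouti \cite{LT} obtained explicit control costs for $q>\frac{n+1}2$ when $V$ does not depend on time, while qualitative unique continuation holds for all $q>\frac n2$; see Koch and Tataru \cite{KT}. In the elliptic case, Davey \cite{Da} and Caro, Ervedoza and Thabouti \cite{CET} proved explicit bounds with $L^p$ Carleman estimates, and the latter raised the question of optimality for unbounded potentials.

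We determine the power for the heat equation. Define
\begin{equation*}
\gamma:=\begin{cases}\dfrac{q}{2q-n}&\text{for }\frac n2<q\le n+1,\\[3mm] \dfrac{2q}{3q-n+1}&\text{for }n+1\le q<\infty.\end{cases}
\end{equation*}
In each range, $\gamma$ is the larger of the two fractions.

\begin{theorem}[Upper Bound]\label{thm:upper}
For $\frac n2<q<\infty$ and $\varepsilon>0$ there is $C=C(\Omega,\omega,q,\varepsilon)$ such that, for all $T,M>0$,
\begin{equation*}
\log\mathcal C_q(T,M)\le C\big(1+T^{-1}+M^{\gamma+\varepsilon}\big).
\end{equation*}
\end{theorem}

\begin{theorem}[Lower Bound]\label{thm:lower}
Suppose that $\Omega\setminus\overline\omega\ne\emptyset$, and fix $T>0$ and $\frac n2<q<\infty$. For large $M$,
\begin{equation*}
\log\mathcal C_q(T,M)\ge cM^\gamma/\log M.
\end{equation*}
If $q\le n+1$, then the divisor $\log M$ can be dropped, and the potential can be taken real and independent of time.
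\end{theorem}

Hence $\mathcal C_q(T,M)=\exp(M^{\gamma+o(1)})$ for each fixed $T$. For example, when $n=3$ and $q=4$, Theorem~\ref{thm:DZZ} gives the power $4/3$ and the true power is $4/5$. Below $q=n+1$ the worst potential lives on one small ball. Above $q=n+1$ it lives on many thin tubes.

\subsection{Osculation}

If $e^\phi|u|$ has a pronounced maximum for a Carleman weight $\phi$, then $V$ must be large near that maximum. Wolff \cite{Wo} observed that different linear weights select different places. His lemma produces, from the weights $e^{\eta\cdot x}$ with $\eta$ in a convex set $G$, disjoint sets of concentration $E_j$ with $\sum|E_j|^{-1}\gtrsim|G|$. The potential has to be large on all of them.

In space-time this does not prevent the sets $E_j$ from occurring one after another, in which case the norm $L^\infty_tL^q_x$ does not add up their contributions. We need to find many of them at a typical time. To this end we also use saddle-shaped weights, and we measure sets of gradients by capacity. The outcome is Theorem~\ref{thm:osc}, which holds for arbitrary upper semicontinuous functions.

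Several ingredients come from elsewhere: inf-convolutions and contact sets from the theory of viscosity solutions \cite{CIL}, the divergence structure of Hessian operators \cite{TW}, and functions that are subharmonic on planes \cite{HL}. In Section~\ref{sec:cost} we decompose frequencies by the size of the conjugated symbol, as Haberman and Tataru \cite{HT} did for Calder\'on's problem. We bound each piece by the Tomas--Stein inequality along the sphere and by Bernstein's inequality in the remaining variable, as in Haberman \cite{Ha} and Ponce-Vanegas \cite[Section 3]{PV}. The switching of frequencies in Section~\ref{sec:examples} is Meshkov's idea \cite{Me}.

Notation is collected after Section~\ref{sec:examples}.

\section{Outline of the Proof}\label{sec:outline}

We extend $u$ and $V$ by zero outside $\Omega$. Since $q>n/2$, the solution is continuous for $t>0$, and the standard energy and local estimates hold:
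\begin{gather}
\norm{u(t)}_2\le e^{C(t-t')M^{2q/(2q-n)}}\norm{u(t')}_2\quad\text{for }t'\le t,\label{eq:energy}\\
|u(t,x)|\lesssim\rho^{-\frac{n+2}2}\norm u_{L^2((t-\rho^2,t)\times B(x,\rho))}\quad\text{for }\rho^{2-\frac nq}M\le1,\ \rho^2<t.\label{eq:local}
\end{gather}
For \eqref{eq:local}, apply \cite{AS} to the subsolution $|u|$.

We work in $\R^N$, $N=n+1$, with points $z=(z_0,z')$, where $z_0$ is a rescaled time. For a large parameter $\tau$ and a fixed $0<\delta<\frac1{20}$ we set
\begin{equation*}
K:=\tau^\delta,\qquad\Lambda:=\tau K^{-6},\qquad R_\kappa:=K^2\kappa^{-\frac12}.
\end{equation*}
Implicit constants may depend on $\delta$, but the exponent in a factor $K^C$ depends only on $n$ and $q$.

For a symmetric $N\times N$ matrix $A$, with lower $n\times n$ block $A'$, let
\begin{equation*}
\m(A):=A_{00}+\lambda_1(A').
\end{equation*}
This function is concave and superadditive, and $\m(A)\ge\lambda_1(A)+\lambda_2(A)$. Its positivity is the pseudoconvexity condition for the heat operator.

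\begin{definition}[Cells]\label{def:cell}
Let $\psi:\R^N\to[-\infty,\infty)$ be upper semicontinuous, and suppose that $\kappa\ge\tau$ and $\kappa R_\kappa\le J\le K^2\Lambda$. Let $B$ be a closed ball of radius $R_\kappa/2$ on which $\psi\not\equiv-\infty$, and let $\varphi\in C^\infty(B)$ satisfy
\begin{equation}\label{eq:weight}
|\nabla\varphi|\le K^2\Lambda,\qquad|D^k\varphi|\lesssim\kappa^{\frac k2}\ \ (k=2,3,4),\qquad\m(D^2\varphi)\ge\frac{\kappa}{2K^2}.
\end{equation}
The set
\begin{equation*}
E(\varphi):=\{z\in B\mid(\psi+\varphi)(z)\ge\max_B(\psi+\varphi)-K\}
\end{equation*}
is a \emph{cell of slope $J$} if it lies in $\frac12B$ and in a slab of width $K^5/J$.
\end{definition}

\begin{theorem}[Osculation Theorem]\label{thm:osc}
Let $\psi$ be upper semicontinuous and equal to $-\infty$ outside a bounded set. Suppose that $\psi(0)=0$ and $\psi(z)\le-\frac12\jap{Az,z}$ for all $z$, where $|A|\le C_0\tau$ and $\m(A)\ge\tau/C_0$. If $\tau$ is large in terms of $n$, $\delta$ and $C_0$, then there are an interval $I$ with $|I|>0$ and disjoint cells $E_j\subset I\times\R^n$, whose balls lie in $B(0,K^{-1})$ and whose slopes satisfy
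\begin{equation*}
\sum_jJ_j^{n-1}\ge K^{-C}\tau^n|I|.
\end{equation*}
\end{theorem}

To apply it to \eqref{eq:heat}, given a point $(t_*,x_*)$ and $b\in\R^n$ with $|b|\lesssim\tau$, we introduce
\begin{equation}\label{eq:frame}
\begin{gathered}
z_0=2\tau(t-t_*),\qquad z'=x-x_*-2b(t-t_*),\\
\phi_*=b\cdot(x-x_*)+(\tau^2-|b|^2)(t-t_*).
\end{gathered}
\end{equation}

\begin{theorem}[Cost of a Cell]\label{thm:cost}
Suppose that the region $\{|z|\le r_0\}$ lies in $\{0<t<T\}$, and that $b\cdot\nu\le-c\tau$ on the part of $\partial\Omega$ that it meets. Suppose also that $\tau$ is large and that $M\le K^{-C}\tau^{2-n/q}$ for a suitable $C$. If $E$ is a cell of slope $J$ for $\psi=\log|u|+\phi_*$, and its ball lies in that region, then
\begin{equation*}
\int_E|V|^q\,dz\ge K^{-C}\tau^{\frac q\gamma-n}J^{n-1}.
\end{equation*}
\end{theorem}

We prove Theorem~\ref{thm:cost} in Section~\ref{sec:cost}, and Theorem~\ref{thm:osc} in Section~\ref{sec:osc}.

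\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Take a non-empty open $\omega_0\Subset\omega$. By \cite[Lemma 1.1]{FI} there is a smooth $\beta$ with $\beta>0$ in $\Omega$, $\beta=0$ on $\partial\Omega$ and $\nabla\beta\ne0$ on $\overline\Omega\setminus\omega_0$. We extend it smoothly to $\R^n$. We will choose large constants $\lambda$, $C_1$ and $C_2$, in this order. Let
\begin{equation*}
s:=C_2(1+T^{-1}+M^{\gamma+\varepsilon}),\qquad T_1:=C_1/s\le T/2.
\end{equation*}
Translate time so that the last interval of length $T_1$ is $(0,T_1)$, and define
\begin{equation*}
\phi:=-s\Theta(t)\big(e^{2\lambda\max_{\overline\Omega}\beta}-e^{\lambda\beta(x)}\big),\qquad\Theta(t):=\frac{T_1^2}{t(T_1-t)}.
\end{equation*}
Note that $|\Theta^{(k)}|\lesssim\Theta(s\Theta/C_1)^k$. We may assume that $e^\phi|u|$ has a positive maximum, attained at $(t_*,x_*)\in(0,T_1)\times\Omega$. We claim that $x_*\in\omega_0$.

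Suppose not. Put $b=\nabla_x\phi(t_*,x_*)$ and $\tau^2=|b|^2+\partial_t\phi(t_*,x_*)$. Then
\begin{equation*}
\tau=(1+O(C_1^{-1}))|b|\sim s\Theta(t_*),
\end{equation*}
with constants that depend on $\lambda$, and $\phi_*$ in \eqref{eq:frame} is the linear part of $\phi$. On $|z|\le1$ the second and third $z$-derivatives of $\phi$ are $O(\tau)$. Moreover $2\tau\partial_{z_0}=\partial_t+2b\cdot\nabla_x$, and
\begin{equation*}
D_x^2\phi=s\Theta e^{\lambda\beta}(\lambda^2\nabla\beta\otimes\nabla\beta+\lambda D^2\beta).
\end{equation*}
Since $b$ is parallel to $\nabla\beta(x_*)$, at $z=0$ we get
\begin{equation*}
\m(D_z^2\phi)\ge s\Theta e^{\lambda\beta}(c\lambda^2-C\lambda)-O(\tau/C_1)\gtrsim\tau.
\end{equation*}
Fix a small $r_0$. Let $\psi=\log|u/u(t_*,x_*)|+\phi_*$ for $|z|\le r_0$, and $\psi=-\infty$ elsewhere. By Taylor's formula $\psi$ satisfies the hypotheses of Theorem~\ref{thm:osc}. The condition on $b\cdot\nu$ in Theorem~\ref{thm:cost} holds because $\partial_\nu\beta<0$. The condition on $M$ holds for small $\delta$, because $M\lesssim\tau^{1/(\gamma+\varepsilon)}$ and $1/\gamma\le2-n/q$. The two theorems give
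\begin{equation*}
M^q|I|\ge\sum_j\int_{E_j}|V|^q\,dz\ge K^{-C}\tau^{q/\gamma}|I|.
\end{equation*}
This is false if $\delta$ is small in terms of $\varepsilon$ and $C_2$ is large, so the claim holds.

Now apply \eqref{eq:local} at $(t_*,x_*)$ with $\rho^{-1}=s\Theta(t_*)$. Since $\phi(t_*,x_*)\le-c/\rho$, we get $\max e^\phi|u|\lesssim\norm u_{L^2((0,T_1)\times\omega)}$. Hence
\begin{equation*}
\norm{u(T_1/2)}_2\le e^{Cs}\norm u_{L^2((0,T_1)\times\omega)}.
\end{equation*}
We conclude with \eqref{eq:energy}, because $T_1M^{2q/(2q-n)}\le T_1s^2=C_1s$.
\end{proof}

\section{Estimates in a Cell}\label{sec:cost}

In this section norms refer to $dt\,dx$, and $\nabla$ and $\Delta$ act in $x$. We write $\norm f_\pm:=\norm{\jap{D_x/\tau}^{\pm1}f}_2$. Fix a cell $E=E(\varphi)$, and set
\begin{equation*}
\phi:=\phi_*+\varphi,\qquad P:=e^\phi(\partial_t-\Delta)e^{-\phi},\qquad\mu:=\tau\sqrt\kappa+J^2.
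\end{equation*}
Then $\kappa\le\Lambda^2$ and $\tau^{3/2}\le\mu\le\tau^2$. Let $w=K^5/J$. For a unit vector $e=(e_0,e')$ and a number $a$, we have $E\subset U_0$, where
\begin{equation*}
U_i:=\{z\in(\tfrac12+\tfrac i5)B\mid|e\cdot z-a|\le(1+i)w\},\qquad i=0,1,2.
\end{equation*}
Both $w$ and $R_\kappa$ are at least $K^8/\tau$. So we can cut off between consecutive $U_i$ with functions whose $z$-derivatives of order $k$ are $O(\tau^k)$.

\subsection{Carleman Estimates}

\begin{lemma}\label{lem:carleman}
If $v\in L^2(\R;H^2\cap H^1_0(\Omega))\cap H^1(\R;L^2(\Omega))$ is supported in $U_2$, then
\begin{equation*}
\mu\norm v_++\tau^{\frac12}\norm{\partial_\nu v}_{L^2(\R\times\partial\Omega)}\le K^C\norm{Pv}_{L^2(\R\times\Omega)}.
\end{equation*}
\end{lemma}

\begin{proof}
The function $\varphi_1=(e\cdot z-a)^2/2w^2$ is bounded on $U_2$, with gradient $O(1/w)$. So we may replace $v$ by $e^{\varphi_1}v$, and $\phi$ by $\phi_*+\tilde\varphi$, where $\tilde\varphi=\varphi+\varphi_1$. The $z$-gradient of $\tilde\varphi$ is $O(\tau K^{-4})$.

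Write $P=\mathcal A-\mathcal S$, with $\mathcal A=\partial_t+2\nabla\phi\cdot\nabla+\Delta\phi$ and $\mathcal S=\Delta+\varrho$, where
\begin{equation*}
\varrho:=|\nabla\phi|^2+\partial_t\phi=\tau^2+2\tau\partial_{z_0}\tilde\varphi+|\nabla\tilde\varphi|^2=\tau^2(1+O(K^{-4})).
\end{equation*}
Integration by parts gives
\begin{multline*}
\norm{Pv}_2^2=\norm{\mathcal Av}_2^2+\norm{\mathcal Sv}_2^2-2\iint_{\R\times\partial\Omega}\partial_\nu\phi\,|\partial_\nu v|^2-\iint\Delta^2\phi\,|v|^2\\
+4\iint\Big(D_x^2\tilde\varphi(\nabla v,\nabla\bar v)+D_z^2\tilde\varphi(X,X)|v|^2\Big),
\end{multline*}
where $X=(\tau,\nabla\tilde\varphi)$. We used that $(\partial_t+2\nabla\phi\cdot\nabla)\varrho=4D_z^2\tilde\varphi(X,X)$. On the boundary $\partial_\nu\phi\le-c\tau/2$, and $\Delta^2\phi=O(\kappa^2)$.

The contribution of $\varphi_1$ to the last integral is
\begin{equation*}
w^{-2}\big(\norm{e'\cdot\nabla v}_2^2+\norm{(e\cdot X)v}_2^2\big)\gtrsim w^{-4}\norm v_2^2.
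\end{equation*}
This follows from Poincar\'e's inequality if $|e'|\ge\frac12$, and from $|e\cdot X|\gtrsim\tau$ otherwise.

For the contribution of $\varphi$, let $h=\kappa/2K^2-\partial_{z_0}^2\varphi$. By \eqref{eq:weight}, $D_x^2\varphi\ge h\,\mathrm{Id}$, while $D_z^2\varphi(X,X)=\tau^2\partial_{z_0}^2\varphi+O(\kappa\tau^2K^{-4})$. Also
\begin{equation*}
\iint h|\nabla v|^2=\iint(h\varrho+\tfrac12\Delta h)|v|^2-\operatorname{Re}\jap{\mathcal Sv,hv}.
\end{equation*}
So this contribution is at least
\begin{equation*}
\Big(\frac{\kappa\tau^2}{2K^2}-\frac{C\kappa\tau^2}{K^4}-C\kappa^2\Big)\norm v_2^2-C\kappa\norm{\mathcal Sv}_2\norm v_2.
\end{equation*}
Since $\kappa\le\tau^2K^{-12}$, we obtain
\begin{equation*}
\norm{Pv}_2^2\gtrsim\norm{\mathcal Sv}_2^2+(\kappa\tau^2K^{-2}+w^{-4})\norm v_2^2+\tau\norm{\partial_\nu v}_{L^2(\R\times\partial\Omega)}^2.
\end{equation*}
Finally, $\norm{\nabla v}_2^2\le2\tau^2\norm v_2^2+\norm{\mathcal Sv}_2\norm v_2$.
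\end{proof}

Define the exponents
\begin{equation*}
p:=\max(2,q),\qquad\frac1r:=\frac12-\frac1p,\qquad\alpha:=\min\Big(\frac12,\frac{n+1}{2p}\Big).
\end{equation*}
We use the Tomas--Stein inequality \cite{To} in the following form. If $\widehat f$ is supported within distance $\epsilon\tau$, $\epsilon\lesssim1$, of a sphere of radius $\sim\tau$ in $\R^n$, then
\begin{equation}\label{eq:TS}
\norm f_{L^r(\R^n)}\lesssim\tau^{\frac np}\epsilon^\alpha\norm f_{L^2(\R^n)}.
\end{equation}

\begin{lemma}\label{lem:Lr}
Suppose that $v\in L^2(\R;H^1_0(\Omega))$ and $f\in L^2(\R;H^{-1}(\R^n))$ are supported in $U_1$, and that $Pv=f$ in $\R\times\Omega$. Then $\norm v_2\le K^C\norm f_-$, and $v=v'+v''$ with
\begin{equation*}
\norm{v'}_r\le K^C\tau^{\frac np}\mu^{\frac1p-1}\Big(\frac\mu{\tau^2}\Big)^\alpha\norm f_-,\qquad\norm{v''}_+\le K^C\tau^{-2}\norm f_-.
\end{equation*}
\end{lemma}

\begin{proof}
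Solve $(\partial_t-\Delta+\tau^2)h=f$ in $\R\times\Omega$ with zero boundary values. The energy inequality gives $\tau^2\norm h_+\le\norm f_-$. Let $\chi$ be a cut-off supported in $U_2$ and equal to one near $U_1$. Then $v_1=v-\chi h$ satisfies $\norm{Pv_1}_{L^2(\R\times\Omega)}\lesssim\norm f_-$. By parabolic regularity, Lemma~\ref{lem:carleman} applies to $v_1$.

Let $P_0=\partial_t+2b_1\cdot\nabla-\Delta-\tau_1^2$ be the operator obtained from $P$ by replacing $\varphi$ by its affine part at the center of $B$. Then $\tau_1\sim\tau$, and
\begin{equation*}
\norm{(P-P_0)v_1}_2\lesssim\tau\kappa R_\kappa\norm{v_1}_+\le K^2\mu\norm{v_1}_+.
\end{equation*}
When $P_0$ acts on the extension of $v_1$ by zero, it produces the additional term $\partial_\nu v_1\,dS$. By the trace inequality, $\norm{\partial_\nu v_1\,dS}_-\lesssim\tau^{1/2}\norm{\partial_\nu v_1}_{L^2(\R\times\partial\Omega)}$. Thus, in the whole space,
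\begin{equation}\label{eq:const}
\mu\norm{v_1}_2+\norm{P_0v_1}_-\le K^C\norm f_-.
\end{equation}
This gives the bound for $\norm v_2$.

The symbol of $P_0$ is $i(\sigma+2b_1\cdot\xi)+|\xi|^2-\tau_1^2$. Let $v'$ be the part of $v_1$ with frequencies $|\xi|\le2\tau_1$, and let $v''=v_1-v'+\chi h$. For $|\xi|\ge2\tau_1$ the symbol has modulus $\gtrsim|\xi|^2$, so \eqref{eq:const} gives the bound for $v''$.

Split $v'$ into pieces $v_{\mu'}$, with $\mu'\ge\mu$ dyadic, on which $\mu$ plus the modulus of the symbol is $\sim\mu'$. By \eqref{eq:const}, $\mu'\norm{v_{\mu'}}_2\le K^C\norm f_-$. The spatial frequencies of $v_{\mu'}$ lie within $O(\mu'/\tau)$ of the sphere of radius $\tau_1$. After a Galilean change of variables, its time frequencies are $O(\mu')$. By \eqref{eq:TS} at each time, and then by Bernstein's inequality in time,
\begin{equation*}
\norm{v_{\mu'}}_r\lesssim\tau^{\frac np}\min(1,\mu'/\tau^2)^\alpha(\mu')^{\frac1p}\norm{v_{\mu'}}_2.
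\end{equation*}
Since $\alpha+\frac1p\le1$, we can sum in $\mu'$ with at most a logarithmic loss.
\end{proof}

\subsection{End of the Proof}

Multiply $u$ by a constant so that $\max_Be^\phi|u|=1$. Let $v=\chi e^\phi u$, where now $\chi$ is supported in $U_1$ and equals one on the $K/\tau$-neighborhood of $U_0$. We apply \eqref{eq:local} with $\rho=1/\tau$ at the maximum point. The weight $\phi$ varies by $O(1)$ on that cylinder, so $\norm v_2\ge\tau^{-C}$.

On $B\setminus E$ we have $e^\phi|u|\le e^{-K}$. Writing the commutator with $\chi$ in divergence form, we get
\begin{equation*}
Pv=f:=V\one_Ev+f_1,\qquad\norm{f_1}_-\le\tau^Ce^{-K}.
\end{equation*}
Lemma~\ref{lem:Lr} gives $\norm f_-\ge\tau^{-C}$, and therefore $\norm f_-\le2\norm{V\one_Ev}_-$.

By H\"older's and Sobolev's inequalities,
\begin{equation*}
\norm{V\one_Ev'}_-\lesssim\tau^{\frac nq-\frac np}\norm{V\one_E}_{L^p_tL^q_x}\norm{v'}_r,\qquad\norm{V\one_Ev''}_-\lesssim\tau^{\frac nq}M\norm{v''}_+.
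\end{equation*}
For $q<2$ we used $L^q\subset H^{-1}$, which holds because $q>\frac n2\ge\frac{2n}{n+2}$. By Lemma~\ref{lem:Lr} and the hypothesis on $M$, the term with $v''$ is at most $\frac14\norm f_-$.

Let $m=\mu/\tau^2$ and $F(t)=\tau^{n/q-2}\norm{V\one_E(t)}_q\le1$. The term with $v'$ now forces
\begin{equation*}
\int F^q\,dt\ge\int F^p\,dt\ge K^{-C}\mu^{-1}m^{p(1-\alpha)}.
\end{equation*}
Since $dz=2\tau\,dt\,dx$ and $p(1-\alpha)-1\le\frac{n-1}2+(q-n-1)_+$, we arrive at
\begin{equation*}
\int_E|V|^q\,dz\ge K^{-C}\tau^{2q-n-1}\,m^{\frac{n-1}2}\,m^{(q-n-1)_+}.
\end{equation*}
We use $m\ge J^2/\tau^2$ in the first power of $m$, and $m\ge\tau^{-1/2}$ in the second. This proves Theorem~\ref{thm:cost}, because $q/\gamma=2q-n-\frac12(q-n-1)_+$.

\section{The Osculation Theorem}\label{sec:osc}

No differential equation for $\psi$ is used in this section, and all derivatives are taken in $\R^N$. We follow the maxima of $\psi+\varphi$ through weights $\varphi$ with larger and larger Hessians.

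A pair $(z,\eta)$, consisting of a position and a gradient, is a \emph{$\kappa$-contact} if $\psi(z)>-\infty$ and
\begin{equation*}
\psi(w)\le\psi(z)-\eta\cdot(w-z)+\tfrac\kappa2|w-z|^2\quad\text{for all }w.
\end{equation*}
Fix a constant $C_*\ge C_0^2$, large also in absolute terms.

\begin{definition}[Peaks and Summits]
A pair $(z,\eta)$ is a \emph{$\kappa$-peak} if $\psi+\varphi$ attains its maximum at $z$ for some $\varphi\in C^{1,1}(\R^N)$ with $\nabla\varphi(z)=\eta$, $|D^2\varphi|\le\kappa$, and $\m(D^2\varphi)\ge\kappa/K^2$ a.e.\ on $B(z,R_\kappa)$.

It is a \emph{$(\kappa,r)$-summit} if it is a $C_*\kappa$-contact and, for some $A$ with $|A|\le C_*\kappa$ and $\m(A)\ge\kappa$,
\begin{equation*}
\psi(w)\le\psi(z)-\eta\cdot(w-z)-\tfrac12\jap{A(w-z),w-z}\quad\text{for }|w-z|\le r.
\end{equation*}

A \emph{family at level $\kappa$} is a finite set $Y$ of $\kappa$-peaks that is $R_\kappa$-separated for the distance $|z-\tilde z|+|\eta-\tilde\eta|/\kappa$. Its mass is $\mathcal M(Y):=\kappa^{N-1}R_\kappa^N\#Y$.
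\end{definition}

Every $\kappa$-peak is a $\kappa$-contact, and a summit remains a summit when $r$ decreases.

\subsection{A Capacity Estimate}

We call a continuous function \emph{2-convex} if its restriction to every affine 2-plane is subharmonic. For $C^{1,1}$ functions this means that $\lambda_1+\lambda_2\ge0$ a.e.\ for the Hessian. Let $\sigma(A):=\operatorname{tr}\operatorname{cof}A$, which is the elementary symmetric function of degree $N-1$ of the eigenvalues.

\begin{lemma}\label{lem:morse}
Let $\Phi,\Gamma\in C^{1,1}(\R^N)$ agree outside a compact set, with $\Phi$ 2-convex and $\Gamma$ uniformly convex. If $\theta$ is smooth and subharmonic, then
\begin{equation*}
\int\big[\theta(\nabla\Phi)\sigma(D^2\Phi)-\theta(\nabla\Gamma)\sigma(D^2\Gamma)\big]\,dy\ge\int(\Phi^*-\Gamma^*)\Delta\theta\,d\eta.
\end{equation*}
\end{lemma}

\begin{proof}
Mollification preserves the hypotheses, and both sides pass to the limit. So we assume that $\Phi$ and $\Gamma$ are smooth. Put $\Phi^\sharp=y\cdot\nabla\Phi-\Phi$. The rows of $\operatorname{cof}D^2\Phi$ are divergence free, and hence
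\begin{multline*}
\operatorname{div}\Big(\operatorname{cof}D^2\Phi\,\big[\theta(\nabla\Phi)y-\Phi^\sharp(\nabla\theta)(\nabla\Phi)\big]\Big)\\
=\theta(\nabla\Phi)\sigma(D^2\Phi)-\Phi^\sharp(\Delta\theta)(\nabla\Phi)\det D^2\Phi.
\end{multline*}
We subtract the same identity for $\Gamma$, integrate, and use the area formula. The left side of the lemma becomes $\int(\mathcal G-\Gamma^*)\Delta\theta\,d\eta$, where
\begin{equation*}
\mathcal G(\eta):=\sum_{\nabla\Phi(y)=\eta}\operatorname{sgn}\det D^2\Phi(y)\,\big(\eta\cdot y-\Phi(y)\big).
\end{equation*}

It remains to show that $\mathcal G(\eta)\ge\Phi^*(\eta)$ when $\eta$ is a regular value of $\nabla\Phi$. The function $\Phi(y)-\eta\cdot y$ is then a Morse function that tends to $+\infty$ and has finitely many critical points. By 2-convexity they have index 0 or 1. By Morse theory, $\R^N$ is homotopy equivalent to a graph whose vertices are the minima and whose edges are the saddles, each saddle being higher than its two endpoints. This graph is contractible, so it is a tree. Root it at a global minimum, and pair every other vertex with the first edge towards the root. Each pair contributes a non-negative amount to $\mathcal G(\eta)$, and the root contributes $\Phi^*(\eta)$.
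\end{proof}

In the next lemma, $m(\kappa r)^{N-2}/L$ plays the role of the Newtonian capacity of the balls $B(\eta_j,\kappa r)$. No power of $K$ is lost in the mass.

\begin{lemma}\label{lem:ABP}
Let $(z_j,\eta_j)$, $1\le j\le m$, be $(\kappa,r)$-summits with $r\gtrsim R_\kappa$, whose positions lie in a ball of radius $O(r)$. Suppose that
\begin{equation*}
\sum_j\Big\langle\frac{\eta-\eta_j}{\kappa r}\Big\rangle^{2-N}\le L\quad\text{for all }\eta.
\end{equation*}
Then there is a family $Y$ at level $2K\kappa$ with $\mathcal M(Y)\gtrsim m\kappa^{N-1}r^N/L$. Each $(z,\eta)\in Y$ satisfies $\min_j|z-z_j|\le r$ and $|\eta|\le\max_j|\eta_j|+O(K\kappa r)$.
\end{lemma}

\begin{proof}
Let $A_j$ be the matrices of the summits. After keeping a fixed proportion of the indices and translating, we may assume that $|A_j-A_1|\le\kappa/20$ and $|z_j|\le c_0r$, with $c_0$ as small as we like. Define
\begin{gather*}
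Q(w)=\tfrac12\jap{A_1w,w}-\tfrac\kappa8|w|^2-C\kappa\operatorname{dist}(w,B(0,r/4))^2,\\
h=-\psi-Q,\qquad\ell_j(w)=h(z_j)+\eta_j\cdot(w-z_j),\qquad H=10^{-4}\kappa r^2.
\end{gather*}
Then $\m(D^2Q)\ge\kappa/2$ on $B(0,r/4)$. If $C$ is large and $c_0$ is small, then $h\ge\ell_j+\frac\kappa{10}|w|^2-H$ everywhere: we use the matrix $A_j$ for $|w|\le r/2$, and the contact inequality for $|w|\ge r/2$. Therefore the convex function
\begin{equation*}
k:=\max_j\ell_j+\tfrac\kappa{20}|w|^2+H
\end{equation*}
satisfies $h\ge k-2H$ everywhere, and $h\ge k$ for $|w|\ge r/8$. Testing $h^*$ at $z_j$, we also find
\begin{equation}\label{eq:gap}
(h^*-k^*)(\eta)\ge H-|\eta-\eta_j||z_j|-\frac{5|\eta-\eta_j|^2}\kappa\ge\frac H2\quad\text{for }|\eta-\eta_j|\le c\kappa r.
\end{equation}

\emph{The envelope.} Let $\kappa'=K\kappa$, and define
\begin{equation*}
\hat h(y)=\min_w\big(h(w)+\tfrac{\kappa'}2|y-w|^2\big),\qquad\Gamma(y)=\min_w\big(k(w)+\tfrac{\kappa'}2|y-w|^2\big).
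\end{equation*}
Both Legendre transforms increase by $|\eta|^2/2\kappa'$, so $\hat h^*-\Gamma^*=h^*-k^*$. Both functions become concave after subtracting $\frac{\kappa'}2|y|^2$. Moreover $\Gamma$ is uniformly convex, $\hat h\ge\Gamma-2H$, and $\hat h\ge\Gamma$ outside a compact set.

Let $\Phi$ be the supremum of all 2-convex functions below $\min(\hat h,\Gamma)$. For a cut-off $\chi$ equal to one near the origin, and for $\rho$ very large, $\Gamma-2H\chi(\cdot/\rho)$ is such a function. So $\Gamma-2H\le\Phi\le\Gamma$, and $\Phi=\Gamma$ outside a compact set.

If $f_1$ and $f_2$ compete in the supremum, so does $\frac12(f_1(\cdot+a)+f_2(\cdot-a))-\frac{\kappa'}2|a|^2$. Hence $\Phi-\frac{\kappa'}2|y|^2$ is midpoint concave and locally bounded, so it is concave. Thus $\Phi$ is continuous and 2-convex. It follows that $\Phi\in C^{1,1}$, with $|D^2\Phi|\le\kappa'$.

Where $\Phi<\min(\hat h,\Gamma)$ we have $\lambda_1+\lambda_2=0$ a.e. Indeed, suppose that $\lambda_1+\lambda_2>0$ at such a point $y_0$ of twice differentiability. Add $\epsilon(\rho^2/2-|y-y_0|^2)$ to the quadratic Taylor polynomial, and take the maximum with $\Phi$ on $B(y_0,\rho)$. For small $\epsilon$, and then small $\rho$, this gives a larger competitor, which is impossible. Note that $\lambda_1+\lambda_2=0$ implies $\sigma(D^2\Phi)\le0$, since $\lambda_1\lambda_2\le0$ and the other eigenvalues are non-negative.

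\emph{The contact set.} Let $Z=\{\Phi=\hat h<\Gamma\}$. We apply Lemma~\ref{lem:morse} with
\begin{equation*}
\theta(\eta)=L-\sum_j\Big\langle\frac{\eta-\eta_j}{\kappa r}\Big\rangle^{2-N}.
\end{equation*}
Then $0\le\theta\le L$, and $\theta$ is subharmonic because $-\Delta\jap\eta^{2-N}=N(N-2)\jap\eta^{-N-2}$. The integrand on the left of Lemma~\ref{lem:morse} vanishes a.e.\ on $\{\Phi=\Gamma\}$, is non-positive a.e.\ where $\Phi<\min(\hat h,\Gamma)$, and is $O(L\kappa'^{N-1})$ on $Z$. On the right we use $\Phi^*\ge\max(\hat h^*,\Gamma^*)$ and \eqref{eq:gap}. We get
\begin{equation}\label{eq:Z}
L\kappa'^{N-1}|Z|\gtrsim mH(\kappa r)^{N-2}\sim m\kappa^{N-1}r^N.
\end{equation}

Let $y\in Z$, and let $z$ attain the minimum in $\hat h(y)$. Then $h(z)<k(z)$, so $|z|<r/8$. For every $w$,
\begin{equation*}
\Phi(w+y-z)\le h(w)+\tfrac{\kappa'}2|y-z|^2,
\end{equation*}
with equality at $w=z$. So the weight $Q+\Phi(\cdot+y-z)$ shows that $(z,\eta)$ is a $2K\kappa$-peak, where $\eta=\nabla Q(z)+\nabla\Phi(y)$. Here we used that $R_{2K\kappa}\le r/8$.

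The paraboloid $h(z)+\frac{\kappa'}2|\cdot-z|^2$ touches $\Phi$ from above at $y$, so $\nabla\Phi(y)=\kappa'(y-z)$. Hence $y=z+(\eta-\nabla Q(z))/\kappa'$ is a Lipschitz function of $(z,\eta/\kappa')$. A maximal separated subset $Y$ of these peaks therefore has $R_{2K\kappa}^N\#Y\gtrsim|Z|$, and \eqref{eq:Z} gives the bound for its mass.

Finally, $|\nabla\Phi-\nabla\Gamma|\lesssim(\kappa'H)^{1/2}\le\kappa'r$. If $w$ attains the minimum in $\Gamma(y)$, then $\nabla\Gamma(y)=\kappa'(y-w)$ is a subgradient of $k$ at $w$. Thus $|w-z|\lesssim r$, and $|\nabla\Gamma(y)|\le\max|\eta_j|+O(\kappa r)$. This gives the bound for $\eta$.
\end{proof}

\subsection{Packing of Gradients}

Let $\vartheta>0$ be a small constant, depending on $n$ and $\delta$, and let $Y$ be a family at level $\kappa$. We say that $(z,\eta)\in Y$ is \emph{$g$-sharp} if the set
\begin{equation*}
\{\tilde\eta\mid(\tilde z,\tilde\eta)\in Y,\ |\tilde z-z|\le\vartheta^{3N}g/\kappa,\ |\tilde\eta-\eta|\le g\}
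\end{equation*}
is not contained in the $\vartheta g$-neighborhood of any affine plane of dimension $N-2$.

\begin{lemma}\label{lem:sharp}
If $(z,\eta)$ is $g$-sharp, then there is a $(\kappa,\vartheta^Ng/\kappa)$-summit $(z^*,\eta^*)$ with $|z^*-z|\le g/\kappa$ and $|\eta^*-\eta|\le2g$.
\end{lemma}

\begin{proof}
Take $z=0$, $r=\vartheta^Ng/\kappa$ and $d=\vartheta^{3N}g/\kappa$. Starting from $\eta$, choose $N$ gradients $\eta_i$ in the set above, each at distance $\ge\vartheta g$ from the affine span of the previous ones. They form an $(N-1)$-simplex of inradius $\ge c_N\vartheta^{N-1}g\ge10\kappa r$.

Let $z_i$ be the corresponding positions. We combine the contact inequality of $(z_i,\eta_i)$ at $w$ with that of $(0,\eta)$ at $z_i$, and obtain
\begin{equation*}
\psi(w)\le\psi(0)-\eta_i\cdot w+\kappa|w|^2+2gd.
\end{equation*}
The same inequality holds with any point of the simplex in place of $\eta_i$. Let $\bar\eta$ be the incenter, and write $w=(w_1,w_2)$, with $w_1$ parallel and $w_2$ normal to the simplex. Then
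\begin{equation}\label{eq:cone}
\psi(w)+\bar\eta\cdot w\le\psi(0)-10\kappa r|w_1|+\kappa|w|^2+2gd.
\end{equation}
Let $Q=\kappa(3|w_1|^2-2w_2^2)$, so that $\m(D^2Q)\ge2\kappa$. For $|w|\le2r$,
\begin{equation*}
\psi(w)+\bar\eta\cdot w+Q(w)\le\psi(0)-\kappa|w|^2+2gd.
\end{equation*}
As $2gd\le\kappa r^2/4$, the left side attains its maximum over this ball at a point $z^*$ with $|z^*|\le r/2$. Put $\eta^*=\bar\eta+\nabla Q(z^*)$ and $A=D^2Q$. This gives the summit and contact inequalities on $B(z^*,r)$. Outside this ball, the contact inequality follows from \eqref{eq:cone} and from $\psi(z^*)+\bar\eta\cdot z^*\ge\psi(0)-\kappa r^2$.
\end{proof}

\begin{lemma}\label{lem:packing}
Let $Y$ be a non-empty family at level $\kappa\ge\tau$, with $\kappa R_\kappa\le\Lambda$ and with gradients $O(K\Lambda)$. Then there are a number $g$, with $\kappa R_\kappa\le g\lesssim K\Lambda$, and subsets $Y_a\subset Y$ such that:
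\begin{enumerate}
\item[(i)] the positions in each $Y_a$ form a set of diameter $\le\vartheta^{3N}g/\kappa$, and these sets are $10g/\kappa$-separated;
\item[(ii)] for $s\ge g$, at most $O(\tau^{\delta^2}(s/g)^{N-2})$ elements of $Y_a$ have their gradient in any given ball of radius $s$;
\item[(iii)] $\kappa^{N-1}(g/\kappa)^N\sum_a\#Y_a\gtrsim\mathcal M(Y)/\log\tau$;
\item[(iv)] if $g>\kappa R_\kappa$, then all elements of the sets $Y_a$ are $g$-sharp.
\end{enumerate}
\end{lemma}

\begin{proof}
Assign to each element of $Y$ the largest $g=\kappa R_\kappa\vartheta^{-i}$, $i\ge1$, for which it is $g$-sharp, or $g=\kappa R_\kappa$ if there is none. There are $O(\log\tau)$ possible values, and we keep the elements with the most frequent one. Group their positions by a grid of cubes of diameter $\vartheta^{3N}g/\kappa$. Keep a $10g/\kappa$-separated collection of cubes that carries a fixed proportion of these elements. In each cube, let $Y_a$ be a maximal subset with $g$-separated gradients. This gives (i) and (iv).

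Any two $\kappa$-contacts satisfy $(\eta-\tilde\eta)\cdot(z-\tilde z)\ge-\kappa|z-\tilde z|^2$. It follows that $(z,\eta)\mapsto z+\eta/2\kappa$ is bi-Lipschitz on $Y$, with absolute constants. So each element of $Y_a$ accounts for $O((g/\kappa R_\kappa)^N)$ elements of $Y$, and (iii) follows.

No element $(z,\eta)\in Y_a$ is $s$-sharp for $s=g\vartheta^{-i}$, $i\ge1$. So the gradients of $Y_a$ in $B(\eta,s)$ are covered by $C_N\vartheta^{2-N}$ balls of radius $\vartheta s$, centered at gradients of $Y_a$. Iterating, they are covered by $C_N^i(s/g)^{N-2}$ balls of radius $g$. Only the range $\vartheta^{-i}\le\tau$ matters, and there $C_N^i\le\tau^{\delta^2}$ if $\vartheta$ is small. This proves (ii).
\end{proof}

\subsection{From Peaks to Cells}

\begin{lemma}\label{lem:cells}
Let $\kappa\ge\tau$ and $g=\kappa R_\kappa\le K\Lambda$. Let $Y_a$ be a non-empty set of $\kappa$-peaks, with gradients $O(K\Lambda)$, that satisfies the diameter bound in (i) and the bound (ii). Then there are disjoint cells, with a common ball centered at a position of $Y_a$, such that
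\begin{equation*}
\sum_jJ_j^{N-2}\gtrsim\tau^{-\delta^2}g^{N-2}\#Y_a.
\end{equation*}
\end{lemma}

\begin{proof}
Let $B$ be the closed ball of radius $R_\kappa/2$ centered at a position $z_*$ of $Y_a$. Let $\mathcal W$ be the class of weights on $B$ that satisfy \eqref{eq:weight} and $|\nabla\varphi|\lesssim K\Lambda$, with fixed implicit constants. This class is convex. Put
\begin{equation*}
G(\varphi):=\max_B(\psi+\varphi)-\sup_{B\setminus\frac12B}(\psi+\varphi).
\end{equation*}
Call a closed ball of radius $J=2^ig\le K^2\Lambda$, $i\ge0$, \emph{admissible} if its center is $\nabla\varphi(z_*)$ for some $\varphi\in\mathcal W$ such that $G(\varphi)\ge K^2/300-iK$ and $E(\varphi)$ lies in a slab of width $K^5/J$. Since $i\lesssim\log\tau$, we then have $G(\varphi)>K$, so $E(\varphi)$ is a cell of slope $J$.

Given $(z,\eta)\in Y_a$, subtract $\kappa|\cdot-z|^2/8K^2$ from its weight and mollify at scale $\kappa^{-1/2}$. The subtraction lowers the weight by at least $K^2/200$ on $B\setminus\frac12B$, and the mollification changes it by $O(1)$. The new weight is in $\mathcal W$, and $K^5/g\ge R_\kappa$. So $\eta$ lies in an admissible ball of radius $g$.

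Consider two disjoint admissible balls, with weights $\varphi_1$ and $\varphi_2$, whose centers are at distance $s$. We claim that if $E(\varphi_1)\cap E(\varphi_2)\ne\emptyset$, then a larger admissible ball contains both. Normalize $\max_B(\psi+\varphi_l)=0$ for $l=1,2$, and let $\varphi=\frac12(\varphi_1+\varphi_2)$. Then $\max_B(\psi+\varphi)\ge-K$, so
\begin{equation*}
G(\varphi)\ge\min(G(\varphi_1),G(\varphi_2))-K.
\end{equation*}
On $E(\varphi)$ both functions $\psi+\varphi_l$ take values in $[-4K,0]$, so $|\varphi_1-\varphi_2|\le4K$ there. Up to $O(\kappa R_\kappa^2)=O(K^4)$, the function $\varphi_1-\varphi_2$ is affine with gradient of length $s$. Hence $E(\varphi)$ lies in a slab of width $O(K^4/s)$. Choose $J=2^ig\in[2s,4s)$. It is at least twice each of the two radii, so the ball of radius $J$ about $\nabla\varphi(z_*)$ is admissible, and it contains both balls. This proves the claim.

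There are finitely many radii, so every admissible ball is contained in one that is maximal for inclusion. By Vitali's lemma we select disjoint maximal balls, of radii $J_j$, whose triples cover all the gradients of $Y_a$. By the claim their cells are disjoint. By (ii), $\#Y_a\lesssim\tau^{\delta^2}\sum_j(J_j/g)^{N-2}$.
\end{proof}

\subsection{Induction on Scales}

We now prove Theorem~\ref{thm:osc}. Let $\kappa_k=(2K)^k\tau/C_0$. For $k=1,2,\dots$, until the process stops, we construct a family $Y$ at level $\kappa_k$ and an interval $I$ with $|I|\ge\Lambda/\kappa_k$, such that
\begin{equation}\label{eq:induction}
\begin{gathered}
\mathcal M(Y)\gtrsim\tau^{-2k\delta^2}\Lambda^n|I|,\\
z_0\in I,\quad|z|\lesssim\Lambda/\tau,\quad|\eta|\lesssim K\Lambda\qquad\text{for all }(z,\eta)\in Y.
\end{gathered}
\end{equation}
The process stops at the latest when $\kappa_kR_{\kappa_k}>\Lambda$, so $k\le1+1/\delta$. Thus the implicit constants may grow with $k$, and $\tau^{-2k\delta^2}\ge K^{-3}$.

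Suppose that $\kappa R_\kappa\le\Lambda$ and that we have a single $(\kappa,\vartheta^N\Lambda/\kappa)$-summit. Lemma~\ref{lem:ABP} with $m=L=1$ gives a family at level $2K\kappa$, with times in an interval $I$ of length $2\Lambda/\kappa$, and with mass $\gtrsim\Lambda^N/\kappa\sim\Lambda^n|I|$. We call this a \emph{restart}. By hypothesis $(0,0)$ is a $(\kappa_0,r)$-summit for every $r$, so a restart gives \eqref{eq:induction} for $k=1$.

Assume \eqref{eq:induction} at level $\kappa=\kappa_k$, and write $R=R_\kappa$. If $\kappa R>\Lambda$ for the first time, then $\kappa R\le K\Lambda$. Lemma~\ref{lem:cells}, applied to one peak, gives a cell of slope $J\ge\Lambda$. Its times lie in an interval of length $R\le K^4/\Lambda$. So $J^{n-1}\ge K^{-4}\Lambda^nR$, which proves the theorem with this interval.

Otherwise we apply Lemma~\ref{lem:packing}, and distinguish three cases.

\emph{Case $g=\kappa R$.} Apply Lemma~\ref{lem:cells} to each $Y_a$. By (i) all the cells are disjoint, and they lie in $3I\times\R^n$. Since $\kappa^{N-1}R^N=K^4g^{N-2}$, property (iii) gives
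\begin{equation*}
\sum_jJ_j^{n-1}\ge K^{-5}\mathcal M(Y)\ge K^{-C}\tau^n|I|,
\end{equation*}
and the theorem follows.

\emph{Case $\kappa R<g\le\Lambda$.} By (iv) and Lemma~\ref{lem:sharp}, we replace each element of $Y_a$ by a nearby summit with $r=\vartheta^Ng/\kappa$. Summing (ii) over dyadic annuli, we see that Lemma~\ref{lem:ABP} applies with $L\lesssim\tau^{\delta^2}\log\tau$. By (i), the union of the resulting families is a family at level $\kappa_{k+1}$. By (iii), its mass is $\gtrsim\tau^{-2\delta^2}\mathcal M(Y)$. Positions have moved by at most $2\Lambda/\kappa$, and the bound for the gradients has grown by $O(K\Lambda)$. So \eqref{eq:induction} holds for $k+1$, with the interval $5I$.

\emph{Case $g>\Lambda$.} Lemma~\ref{lem:sharp} gives a $(\kappa,\vartheta^N\Lambda/\kappa)$-summit with gradient $O(K\Lambda)$. Its position is within $g/\kappa\lesssim\Lambda/\tau$ of a position of $Y$. A restart gives \eqref{eq:induction} for $k+1$, with a new interval.

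In both stopping cases the balls of the cells lie within $O(K^{-6})+R$ of the origin, hence in $B(0,K^{-1})$. This completes the proof of Theorem~\ref{thm:osc}, and with it that of Theorem~\ref{thm:upper}.

\section{The Examples}\label{sec:examples}

We prove Theorem~\ref{thm:lower}. After a translation and a parabolic dilation, we may assume that $B(0,3)\subset\Omega\setminus\omega$. For every large $\tau$ we construct a solution with $\norm{u(T)}_2\ge e^{c\tau}\norm u_{L^2((0,T)\times\omega)}$.

\subsection{A Small Ball}

\begin{example}[Case $q\le n+1$]
Let $U\in H^1_0(\Omega)$ solve $(\tau^2-\Delta)U=\one_{B(0,1/\tau)}$. By comparison with the same problem in $B(0,2/\tau)$ and in $\R^n$, we have $U\gtrsim\tau^{-2}$ on $B(0,1/\tau)$ and $0<U\lesssim e^{-\tau}$ on $\omega$. The function $u=e^{\tau^2t}U$ has the required property. It solves \eqref{eq:heat} with $V=\one_{B(0,1/\tau)}/U$, and $\norm V_q\lesssim\tau^{2-n/q}=\tau^{1/\gamma}$.
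\end{example}

\subsection{Thin Tubes}

Let $q>n+1$. We build a solution of size roughly $e^{-\tau y^2/2}$ in the shell $|y|\le\frac12$, where $y=|x|-2$. Let $\mathsf H=\partial_t-\Delta$, and set
\begin{equation*}
J=\tau^{\frac34},\qquad D=c_0\tau^{-\frac14},\qquad\lambda=(\tau^2y^2+J^2)^{\frac12},
\end{equation*}
with $c_0$ a small constant.

\emph{The axes.} Take a maximal $D$-separated subset of $S^{n-1}$, and move its points one at a time by at most $D/10$. When a point is moved, consider the points already placed within distance $20D$. We keep the new point at distance $\ge c_1D$ from the affine span of any $n-1$ or fewer of them, and from the $(n-2)$-sphere through any $n$ of them. There are boundedly many such sets, so this is possible for small $c_1$.

Call the resulting points $e_j$. For some $c>0$ they have the following property: for every $e\in S^{n-1}$, the $e_j$ whose distance to $e$ is within $cD$ of the least one are the vertices of a simplex with altitudes $\gtrsim D$. Indeed, the first condition makes any $n$ of them uniformly affinely independent, and then the second excludes one more.

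Let $y_j=x\cdot e_j-2$, let $s_j$ be the distance from $x$ to the ray $\R_+e_j$, and let $s=\min s_j$. In the shell $s\le3D$.

\emph{An approximate solution.} With $F(\zeta)=-\frac\tau2\zeta^2+iJ\zeta$, define
\begin{align*}
b_j&=(Js_j)^{1-\frac n2}\exp F(y_j+is_j),\\
d_{j,k}&=\tau\chi(\sqrt\tau y_j-k)\exp\big(-\tfrac\tau2y_j^2-2\jap{Js_j}+i\xi_ky_j+i\sigma_kt\big).
\end{align*}
Here $k\in\mathbb Z$, $\xi_k=(-1)^k(\tau k^2+J^2)^{1/2}$ and $\sigma_k=-2\sqrt\tau k\xi_k$. The smooth function $\chi\ge0$ is supported in $(-\frac34,\frac34)$, and its integer translates sum to one.

We cut off all these terms smoothly across $8D\le s_j\le9D$ and across $\frac13\le|y|\le\frac12$. We also cut off $b_j$ across $1\le Js_j\le2$, so that it vanishes near the axis. Let $u_0$ be the sum of all the terms and of $u_\infty=e^{-k_0^2/2}\varphi_\Omega$, where $k_0=\lfloor\sqrt\tau/4\rfloor$ and $\varphi_\Omega>0$ is the first Dirichlet eigenfunction. Let $\Sigma$ be the sum of the moduli of the terms of $u_0$. At each point only boundedly many of them are non-zero.

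For $s_j\le9D$ we have $y_j=y+O(s_j^2)$. At fixed $|x|$, $\operatorname{Re}F(y_j+is_j)$ is a function of $s_j$ that starts at $-\tau y^2/2$ and has derivative $-J(1+O(c_0))$. It follows that:
\begin{itemize}
\item where the first two cut-offs act, the terms affected are $O(e^{-c\sqrt\tau}\Sigma)$;
\item where the third acts, $|b_j|\lesssim\Sigma/\tau$, and $|b_j|\lesssim\tau^{-1/2}\Sigma$ as long as $Js_j\le\frac13\log\tau$;
\item $|d_{j,k}|\le\tau^{-2}\Sigma$ for $Js_j\ge C\log\tau$, even without the factor $\chi$.
\end{itemize}

Before the cut-offs, $\mathsf Hb_j=\frac14(n-2)(n-4)s_j^{-2}b_j$, because $F$ is holomorphic. On the support of $d_{j,k}$ we have $i\sigma_k-(-\tau y_j+i\xi_k)^2=O(J^2)$. The other coefficients in $\mathsf Hd_{j,k}$ are also $O(J^2)$. Hence, in the shell and for derivatives of bounded order,
\begin{equation}\label{eq:approx}
|\partial_t^i\nabla^lu_0|\lesssim\lambda^{2i+l}\Sigma,\qquad|\partial_t^i\nabla^l\mathsf Hu_0|\lesssim W\lambda^{2i+l}\Sigma,
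\end{equation}
where $W:=J^2\jap{Js/\log\tau}^{-2}$ satisfies $1\lesssim W\le\lambda^2$.

\emph{The zeros.} We claim that, in the shell,
\begin{equation}\label{eq:nondeg}
|u_0|+\lambda^{-1}|\nabla u_0|\gtrsim\Sigma.
\end{equation}
Each term $U$ satisfies $\nabla U=\zeta U+o(\lambda\Sigma)$ for a vector $\zeta=O(\lambda)$ in $\mathbb C^n$. Call $U$ significant at a point if $|U|\ge\Sigma/\log\tau$ there. It suffices to check that the vectors $\zeta/\lambda$ of the significant terms are uniformly affinely independent over $\mathbb C$.

Suppose first that $Js\le C\log\tau$, so that only one index $j$ matters. In the frame $(e_j,\nabla s_j)$, the terms $d_{j,k}$, of which there are at most two, and the term $b_j$ have the vectors
\begin{equation*}
\Big(-\tau y\pm i\lambda,\ -2J\frac{Js}{\jap{Js}}\Big)\qquad\text{and}\qquad(-\tau y+iJ,\ -J-i\tau y).
\end{equation*}
The first two differ by $2i\lambda$ in the first component. If $b_j$ is significant, then $Js$ is large, and its second component differs from theirs by $(1+o(1))\lambda$ in modulus. The term $u_\infty$ has $\zeta=0$. It can be significant together with another term only if $\sqrt\tau|y|=k_0+o(1)$. There only one $d_{j,k}$ is present and $J=o(\lambda)$, so the two remaining vectors are uniformly linearly independent.

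Suppose now that $Js\ge C\log\tau$. The significant terms are among $u_\infty$ and the $b_j$ with $s_j=s+o(D)$. With $e=x/|x|$, the latter have vectors
\begin{equation*}
\big(-\tau y+i(J-\tau s)\big)(e+i\nabla s_j)+o(\lambda),\qquad\nabla s_j=\frac{|x|}s(e-e_j)+o(1).
\end{equation*}
They are uniformly affinely independent by the choice of the axes. Their components along $e$ agree up to $o(\lambda)$ and have modulus $\sim\lambda$, so they remain independent when we add the vector $0$. This proves \eqref{eq:nondeg}.

\emph{The correction.} In the shell let
\begin{equation*}
h:=|u_0|^2\,\frac{\chi_0\,\mathsf Hu_0}{2|\nabla u_0|^2},\qquad\chi_0:=\chi\Big(\frac{\lambda^2|u_0|^2}{c_2^2|\nabla u_0|^2}\Big),
\end{equation*}
with $c_2$ small, and with $h=0$ where $\nabla u_0=0$. By \eqref{eq:nondeg}, $|\nabla u_0|\sim\lambda\Sigma$ on the support of $\chi_0$, and $|u_0|\gtrsim\Sigma$ where $\chi_0\ne1$. For $|y|\ge\frac13$ the term $u_\infty$ dominates and $h=0$, so we extend $h$ by zero.

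By \eqref{eq:approx}, $|h|\le Cc_2|u_0|\le\frac12|u_0|$. When we compute $\mathsf Hh$, every term contains a factor $u_0$ or $\bar u_0$, except the one in which $\Delta|u_0|^2$ produces $2|\nabla u_0|^2$. Thus
\begin{equation*}
\mathsf Hh=-\chi_0\mathsf Hu_0+O(W|u_0|).
\end{equation*}
Also $(1-\chi_0)|\mathsf Hu_0|\lesssim W|u_0|$. So $u=u_0+h$ satisfies $|\mathsf Hu|\lesssim W|u|$ in the shell, and $u=u_\infty$ outside it. Therefore $u$ solves \eqref{eq:heat} with a potential such that
\begin{equation*}
\sup_t\int_\Omega|V|^q\,dx\lesssim1+D^{1-n}J^{2q}\Big(\frac{\log\tau}J\Big)^{n-1}\lesssim\tau^{\frac{3q-n+1}2}(\log\tau)^{n-1}.
\end{equation*}
At all times $|u|\gtrsim1$ on $B(2e_j,1/\tau)$, while $|u|\lesssim e^{-\tau/40}$ on $\omega$. Given a large $M$, the choice $\tau=cM^\gamma/\log M$ makes the norm of $V$ at most $M$, because $\gamma(n-1)<q$. This completes the proof of Theorem~\ref{thm:lower}.

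\subsection{Additional Remarks}

The theorems determine the exponent, but they leave a gap between $M^\gamma/\log M$ and $M^{\gamma+\varepsilon}$. For $q>n+1$ our potentials are complex and depend on time. We do not claim that $\gamma$ is optimal in that range for real or for time-independent potentials.

\subsection*{Notations}

\begin{itemize}
\item $A\lesssim B$ and $A=O(B)$ mean $|A|\le CB$, with $C$ independent of $\tau$, $M$, $V$ and $u$; $A\sim B$ means $A\lesssim B\lesssim A$. The symbol $o(\cdot)$ refers to $\tau\to\infty$.
\item $\jap x=(1+|x|^2)^{1/2}$, and $\nu$ is the outward normal of $\Omega$. For a ball or an interval $B$, the set $aB$ is its concentric dilate by $a$.
\item $\lambda_1(A)\le\lambda_2(A)\le\cdots$ are the eigenvalues of a symmetric matrix, and $|A|$ is its operator norm.
\item $C^{1,1}(\R^N)$ is the class of functions with globally Lipschitz gradient, and $f^*(\eta)=\sup_y(\eta\cdot y-f(y))$ is the Legendre transform.
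\end{itemize}

\begin{thebibliography}{99}

\bibitem{AS} D. G. Aronson and J. Serrin. Local behavior of solutions of quasilinear parabolic equations. \emph{Arch. Rational Mech. Anal.} 25 (1967), 81--122.

\bibitem{ABG} V. Arya, A. Banerjee and N. Garofalo. Quantitative uniqueness for parabolic equations with singular potentials. arXiv:2612.19750.

\bibitem{CET} P. Caro, S. Ervedoza and L. Thabouti. Quantitative unique continuation for non-regular perturbations of the Laplacian. arXiv:2411.19021.

\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions. User's guide to viscosity solutions of second order partial differential equations. \emph{Bull. Amer. Math. Soc.} 27 (1992), 1--67.

\bibitem{Da} B. Davey. Quantitative unique continuation for Schr\"odinger operators. \emph{J. Funct. Anal.} 279 (2020). arXiv:1903.04021.

\bibitem{DZZ} T. Duyckaerts, X. Zhang and E. Zuazua. On the optimality of the observability inequalities for parabolic and hyperbolic systems with potentials. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 25 (2008), 1--41.

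\bibitem{FZ} E. Fern\'andez-Cara and E. Zuazua. The cost of approximate controllability for heat equations: the linear case. \emph{Adv. Differential Equations} 5 (2000), 465--514.

\bibitem{FI} A. V. Fursikov and O. Yu. Imanuvilov. \emph{Controllability of Evolution Equations}. Lecture Notes Series 34, Seoul National University, 1996.

\bibitem{Ha} B. Haberman. Uniqueness in Calder\'on's problem for conductivities with unbounded gradient. \emph{Comm. Math. Phys.} 340 (2015), 639--659.

\bibitem{HT} B. Haberman and D. Tataru. Uniqueness in Calder\'on's problem with Lipschitz conductivities. \emph{Duke Math. J.} 162 (2013), 497--516.

\bibitem{HL} F. R. Harvey and H. B. Lawson. $p$-convexity, $p$-plurisubharmonicity and the Levi problem. \emph{Indiana Univ. Math. J.} 62 (2013), 149--169.

\bibitem{KT} H. Koch and D. Tataru. Carleman estimates and unique continuation for second order parabolic equations with nonsmooth coefficients. \emph{Comm. Partial Differential Equations} 34 (2009), 305--366.

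\bibitem{LT} K. Le Balc'h and L. Thabouti. Elliptic $L^p$ Carleman estimates near the boundary, quantitative unique continuation, and applications to controllability and stabilization. arXiv:2611.11410.

\bibitem{LR} G. Lebeau and L. Robbiano. Contr\^ole exact de l'\'equation de la chaleur. \emph{Comm. Partial Differential Equations} 20 (1995), 335--356.

\bibitem{Me} V. Z. Meshkov. On the possible rate of decay at infinity of solutions of second order partial differential equations. \emph{Math. USSR-Sb.} 72 (1992), 343--361.

\bibitem{PV} F. Ponce-Vanegas. The bilinear strategy for Calder\'on's problem. arXiv preprint, 2019.

\bibitem{To} E. M. Stein. \emph{Harmonic Analysis}, Chapter IX. Princeton University Press, 1993.

\bibitem{TW} N. S. Trudinger and X.-J. Wang. Hessian measures II. \emph{Ann. of Math.} 150 (1999), 579--604.

\bibitem{Wo} T. Wolff. A property of measures in $\R^N$ and an application to unique continuation. \emph{Geom. Funct. Anal.} 2 (1992), 225--284.

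\end{thebibliography}

\end{document}
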